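\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}_3}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bo}{\vec b_0}
\newcommand{\dzero}{\vec d_0}
\newcommand{\p}{\vec p}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[The von K\'arm\'an limit for prestrained plates]
{A short proof of the von K\'arm\'an limit\\ for plates with incompatible prestrain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
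Let $E^h$ be the elastic energy of a plate of thickness $h$, prestrained
by a Riemann metric $G$. Lewicka, Raoult and Ricciotti found the
$\Gamma$-limit of $h^{-4}E^h$, and showed that if $\inf E^h=o(h^2)$ then
either $\inf E^h\sim h^4$ or $G$ is flat. We give a short proof of both
results under the original hypotheses. Apart from textbook facts, it
uses only the geometric rigidity estimate.

The recovery sequence is obtained by a convolution at scale $h^{3/2}$,
without truncation of Sobolev functions. Both bounds follow from one
expansion of the metric strain, and the curvature term is identified by
comparing $G$ with a flat metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the main theorem of Lewicka, Raoult
and Ricciotti \cite{LRR}. That theorem concerns thin plates $\Omega^h$
with a prescribed metric $G$, whose non-Euclidean energies $E^h$ satisfy:
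\begin{equation}\label{scale}
\lim_{h\to 0}h^{-2}\inf E^h=0 .
\end{equation}
It states that in this regime $\inf E^h\le Ch^4$, that $h^{-4}E^h$
converges to a functional of von K\'arm\'an type, and that the minimum
of this functional is zero only when $G$ is flat.

\subsection{Background in dimension reduction}
The variational derivation of plate theories from nonlinear elasticity
began with the membrane limit of Le Dret and Raoult \cite{LR}. Friesecke,
James and M\"uller reached the bending and von K\'arm\'an regimes by means
of their rigidity estimate \cite{FJM02, FJM06}, and Lewicka, Mora and
Pakzad extended the von K\'arm\'an theory to shells \cite{LMP}. For
prestrained plates, the scaling $h^2$ was treated by Lewicka and Pakzad
\cite{LP} and by Bhattacharya, Lewicka and Sch\"affner \cite{BLS}. From
this literature we use only the following result (see
\cite[Theorem 3.1]{FJM02}, and \cite{FJM06} for the uniformity of the
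constant).

\begin{theorem}[Friesecke, James, M\"uller]\label{FJM}
Let $\mathcal U\subset\R^3$ be a bounded Lipschitz domain. For each
$v\in W^{1,2}(\mathcal U,\R^3)$ there is $R\in SO(3)$ with:
$$\int_{\mathcal U}|\nabla v-R|^2\le
C_{\mathcal U}\int_{\mathcal U}\dist^2(\nabla v,SO(3)).$$
The constant $C_{\mathcal U}$ is invariant under dilations, and it can be
chosen uniformly for domains that are bi-Lipschitz equivalent with
uniform constants.
\end{theorem}

\subsection{The setting and notation}
The hypotheses are those of \cite{LRR}. The mid-plate $\Omega\subset\R^2$
is a smooth, bounded, simply connected domain, and
$\Omega^h=\Omega\times(-h/2,h/2)$ has points $x=(x',x_3)$. The metric
$G=G(x')\in\R^{3\times3}$ is symmetric, positive definite and smooth on
$\bar\Omega$. With $A=\sqrt G$, we set:
$$E^h(u)=\frac1h\int_{\Omega^h}W(\nabla u\,A^{-1})\dd x
\qquad\mbox{for } u\in W^{1,2}(\Omega^h,\R^3).$$
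The Borel function $W:\R^{3\times3}\to[0,\infty]$ is $\mathcal C^2$ near
$SO(3)$, and for some $c>0$:
\begin{equation}\label{W}
W(R)=0,\quad W(RF)=W(F),\quad W(F)\ge c\dist^2(F,SO(3))
\qquad\forall R\in SO(3),\ F\in\R^{3\times3}.
\end{equation}

We write $F^t$ for the transpose, $\sym F$ for the symmetric part and
$F_{2\times2}$ for the upper left block of $F$. The skew-symmetric
matrices form $so(3)$. Indices $i,j$ range over $1,2$, and $k,l,m,n$
over $1,2,3$. Points of $\Omega^1$ are written $(x',s)$, and $\nabla'$
is the gradient in $x'$. Constants $C$ do not depend on $h$, and
$\cO(\cdot)$ denotes a uniform pointwise bound.

Define the quadratic forms, whose dependence on $x'$ we suppress:
\begin{equation*}
\cQ_{3,A}(F)=D^2W(\Id)\big(A^{-1}FA^{-1},A^{-1}FA^{-1}\big),\qquad
\cQ_{2,A}(F')=\min\big\{\cQ_{3,A}(F);\ F_{2\times2}=F'\big\}.
\end{equation*}
By \eqref{W}, both depend only on the symmetric part of the argument and
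are uniformly positive definite on symmetric matrices.

We arrange the Christoffel symbols of $G$ in matrices $\Gamma_l$, with
entry $\Gamma^n_{lm}$ in row $n$ and column $m$. They satisfy:
\begin{equation}\label{LC}
\Gamma_le_m=\Gamma_me_l,\qquad \partial_lG=\Gamma_l^tG+G\Gamma_l .
\end{equation}
The Riemann curvatures of $G$ are:
$$R_{nklm}=\langle Ge_n,K_{lm}e_k\rangle,\quad\mbox{where}\quad
K_{lm}=\partial_l\Gamma_m-\partial_m\Gamma_l+\Gamma_l\Gamma_m-\Gamma_m\Gamma_l .$$
By their symmetries, $K_{12}\equiv0$ is the same as:
\begin{equation}\label{vanish}
R_{1212}=R_{1213}=R_{1223}\equiv0 .
\end{equation}

\subsection{The theorem and its earlier proofs}
Conditions \eqref{scale} and \eqref{vanish} are equivalent. This is due to
\cite{BLS}, and it is reproved in section \ref{sec_opt}. Under
\eqref{vanish} there are smooth fields $y_0,\bo:\bar\Omega\to\R^3$, unique
up to a rigid motion (Lemma \ref{frame}), such that
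$Q_0=[\nabla y_0\,|\,\bo]$ obeys:
\begin{equation}\label{y0}
Q_0^tQ_0=G,\qquad \det Q_0>0,\qquad \sym\big((\nabla y_0)^t\nabla\bo\big)=0 .
\end{equation}
Define $\dzero$ by
$Q_0^t\dzero=-\big(\langle\partial_1\bo,\bo\rangle,\langle\partial_2\bo,\bo\rangle,0\big)^t$.
Equivalently:
\begin{equation}\label{d0}
Q_0^tB_0\in so(3),\quad\mbox{where}\quad B_0=[\nabla\bo\,|\,\dzero].
\end{equation}
The spaces of infinitesimal isometries and of finite strains are:
\begin{equation*}
\begin{split}
\mathcal V&=\big\{V\in W^{2,2}(\Omega,\R^3);\ \sym\big((\nabla y_0)^t\nabla V\big)=0\big\},\\
\mathcal S&=\mathrm{cl}_{L^2}\big\{\sym\big((\nabla y_0)^t\nabla w\big);\ w\in W^{1,2}(\Omega,\R^3)\big\}.
\end{split}
\end{equation*}
Each $V\in\mathcal V$ determines $\p\in W^{1,2}(\Omega,\R^3)$ through
$(\nabla y_0)^t\p=-(\nabla V)^t\bo$ and $\langle\bo,\p\rangle=0$. These
equations and the constraint on $V$ together say that:
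\begin{equation}\label{p}
Q_0^t[\nabla V\,|\,\p]\in so(3).
\end{equation}
The main theorem of \cite{LRR} identifies the $\Gamma$-limit of
$h^{-4}E^h$ as the following functional on $\mathcal V\times\mathcal S$:
\begin{equation}\label{I4}
\begin{split}
\cI_4(V,\bS)=\;&\frac12\int_\Omega\cQ_{2,A}\Big(\bS+\frac12(\nabla V)^t\nabla V
+\frac1{24}(\nabla\bo)^t\nabla\bo\Big)\dd x'\\
&+\frac1{24}\int_\Omega\cQ_{2,A}\Big((\nabla y_0)^t\nabla\p+(\nabla V)^t\nabla\bo\Big)\dd x'
+\frac1{1440}\int_\Omega\cQ_{2,A}(\cR)\dd x',
\end{split}
\end{equation}
where $\cR=\sym\big((\nabla y_0)^t\nabla\dzero\big)+(\nabla\bo)^t\nabla\bo$.
It also shows that $\cR=[R_{i3j3}]_{i,j=1,2}$.

The proof in \cite{LRR} follows the scheme of \cite{FJM06, LMP}. For the
lower bound, it constructs an $SO(3)$-valued Sobolev approximation and
finds the limiting strain by difference quotients. For the upper bound,
it replaces $V$ by a Lusin-type $W^{2,\infty}$ truncation \cite{Liu},
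adds three explicit correctors, and estimates the energy separately on
and off the set where $V$ was changed. Some regularization is needed,
because $W$ may be infinite away from $SO(3)$ and no density of smooth
fields in $\mathcal V$ is available for a general $y_0$. The truncation is
still used in recent work on shells \cite{GR}.

The theorem was extended to metrics depending on $x_3$ by Lewicka and
Lu\v ci\'c \cite{LL}, and to all scalings $h^{2n}$ by Lewicka \cite{L};
see also the monograph \cite{Lbook}. Maor and Shachar \cite{MS} proved the
scaling statements in every dimension and codimension, without the
$\Gamma$-limit for plates.

\subsection{The contribution of this work}
We prove compactness and the lower bound (Theorem \ref{lower}), the upper
bound (Theorem \ref{upper}), the curvature identity (Lemma \ref{frame})
and the scaling alternative (Theorem \ref{opt}). These contain Lemma 2.1
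and Theorems 3.1, 4.1, 6.1 and 6.2 of \cite{LRR}. The statements are
known, and the contribution lies in three simplifications of the proof.

\smallskip

(a) \emph{Convolution replaces truncation.} Mollifying $V$ at scale
$\epsilon$ violates \eqref{p} by at most $C\epsilon$ in $L^2$, which is
negligible if $\epsilon\ll h$. The deformation gradient stays uniformly
close to the energy well if $\epsilon\gg h^2$. Hence $\epsilon=h^{3/2}$
works, and there is no exceptional set.

\smallskip

(b) \emph{One expansion gives both bounds.} The metric strain
\eqref{strain} has a single singular term. The average and the
transversal derivative of its tangential block are given by the exact
identities \eqref{ident}, which replace the difference quotients. Since
no rotation has to be factored out, no $SO(3)$-valued approximation is
needed.

\smallskip

(c) \emph{The geometry needs almost no computation.} The curvature
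identity follows by comparing $G$ with a flat metric. The approximation
lemma holds for every $G$, so it also shows that \eqref{scale} implies
\eqref{vanish}, without the $\Gamma$-limit of $h^{-2}E^h$.

\smallskip

Several ingredients are borrowed. The map $Y$ in \eqref{Y} and the
equations \eqref{parallel} appear in \cite{LRR}; their geometric meaning,
and the reading of curvature as a metric defect, are developed in
\cite{MS, L}. Applying Theorem \ref{FJM} in normal coordinates at scale
$h$ is an idea of \cite{MS}. Gluing local rotations by a partition of
unity is standard; for the form used here see \cite{HR} and
\cite[Lemma 3.1]{CY}. The cut-off in the lower bound comes from
\cite{FJM02}, and the Legendre decomposition \eqref{T} from \cite{LL}.
The closest precedent for (a) and (b) known to us is the work of
Blanchard and Griso on shells without prestrain \cite{BG}. They work with
the Green--St Venant strain, and build test deformations by extending
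and smoothing Sobolev fields on the mid-surface.

\section{The frame, approximation and strain lemmas}

Given a solution of \eqref{y0}, we define the reference deformation:
\begin{equation}\label{Y}
Y=y_0+x_3\bo+\frac{x_3^2}{2}\dzero,\qquad
\nabla Y=Q_0+x_3B_0+\frac{x_3^2}{2}[\nabla\dzero\,|\,0].
\end{equation}
By \eqref{d0}, its metric is a polynomial in $x_3$ without a linear term:
\begin{equation}\label{g}
(\nabla Y)^t\nabla Y=G+x_3^2M+\cO(|x_3|^3),\qquad
M=\sym\big(Q_0^t[\nabla\dzero\,|\,0]\big)+B_0^tB_0 .
\end{equation}
Note that $M_{2\times2}=\cR$.

\begin{lemma}\label{frame}
Assume \eqref{vanish}. Then \eqref{y0} has a smooth solution, unique up to
a rigid motion. It satisfies $\cR=[R_{i3j3}]_{i,j=1,2}$ and:
\begin{equation}\label{parallel}
\partial_iQ_0=Q_0\Gamma_i,\qquad B_0=Q_0\Gamma_3 .
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} The compatibility condition of the linear system
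$\partial_iQ=Q\Gamma_i$ is $K_{12}=0$. Since $\Omega$ is simply connected,
the system has a smooth solution on $\bar\Omega$ which equals $A$ at one
chosen point. By \eqref{LC} we have $\partial_i(QG^{-1}Q^t)=0$, so
$QA^{-1}\in SO(3)$ everywhere. Again by \eqref{LC},
$\partial_1(Qe_2)=\partial_2(Qe_1)$, so $Q=[\nabla y_0\,|\,\bo]$ for some
$y_0$ and $\bo$. Finally, $\partial_i\bo=Q\Gamma_ie_3=Q\Gamma_3e_i$. Thus
$(\nabla y_0)^t\nabla\bo=(G\Gamma_3)_{2\times2}$, which is skew-symmetric
because $\partial_3G=0$. This proves \eqref{y0}.

\smallskip

{\bf 2.} Take any smooth solution of \eqref{y0}. Near the mid-plate $Y$
is a local diffeomorphism, so the metric $g=(\nabla Y)^t\nabla Y$ is flat
and has Christoffel matrices $(\nabla Y)^{-1}\partial_l\nabla Y$. By
\eqref{g}, the metrics $g$ and $G$ agree to first order at $x_3=0$. Hence
their Christoffel matrices agree there, which is \eqref{parallel}. For
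two solutions, \eqref{parallel} shows that $\tilde Q_0Q_0^{-1}$ is a
constant rotation, and this gives uniqueness.

For any metric, $R_{i3j3}$ equals
$\frac12(\partial_{j3}G_{i3}+\partial_{i3}G_{j3}-\partial_{ij}G_{33}-\partial_{33}G_{ij})$
plus a function of $G$ and $\nabla G$. At $x_3=0$ all second derivatives
of $g-G$ vanish except $\partial_{33}(g-G)=2M$. Therefore
$0=R_{i3j3}(g)=R_{i3j3}(G)-M_{ij}$ on the mid-plate.
\end{proof}

The next lemma makes no assumption on curvature. It says that a
deformation of small energy produces an approximate solution of
$\partial_iP=P\Gamma_i$.

\begin{lemma}\label{approx}
For all small $h$ and each $u\in W^{1,2}(\Omega^h,\R^3)$, there is a
Lipschitz field $P:\Omega\to\R^{3\times3}$ with $|P|\le C$ and:
\begin{multline*}
\frac1h\int_{\Omega^h}\Big(\big|\nabla u-P(\Id+x_3\Gamma_3)\big|^2
+\dist^2(PA^{-1},SO(3))+h^2\sum_i|\partial_iP-P\Gamma_i|^2\Big)\dd x\\
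\le C\big(E^h(u)+h^4\big).
\end{multline*}
The constant $C$ does not depend on $u$.
\end{lemma}

\begin{proof}
{\bf 1.} The set $\bar\Omega$ is a bi-Lipschitz image of a square: map the
square radially onto a disc, and the disc diffeomorphically onto
$\bar\Omega$. Divide the square into $\lceil1/h\rceil^2$ equal squares and
transport the bilinear nodal functions of this grid to $\Omega$. We get a
partition of unity $\{\varphi_a\}$, indexed by the images $a\in\bar\Omega$
of the nodes, with $|\nabla\varphi_a|\le C/h$. Each point lies in at most
four of the cells $\omega_a=\{x'\in\Omega;\ \varphi_a(x')>0\}\subset B(a,Ch)$.
The cylinders $\omega_a^h=\omega_a\times(-h/2,h/2)$ are uniformly
bi-Lipschitz equivalent to a cube of side $h$.

Let $\xi=x-(a,0)$ and consider the quadratic map:
$$Y_a(x)=A(a)\Big(\xi+\frac12\sum_l\xi_l\Gamma_l(a)\xi\Big),\qquad
\nabla Y_a=A(a)\Big(\Id+\sum_l\xi_l\Gamma_l(a)\Big),$$
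whose gradient is computed with \eqref{LC}. For small $h$, it is
orientation preserving and uniformly bi-Lipschitz on the ball
$|\xi|\le Ch$. By \eqref{LC}, we have $(\nabla Y_a)^t\nabla Y_a=G+\cO(h^2)$
on $\omega_a^h$. So $(\nabla Y_a)A^{-1}$ and its inverse lie within $Ch^2$
of $SO(3)$, and:
$$\dist\big(\nabla u(\nabla Y_a)^{-1},SO(3)\big)\le
C\dist\big(\nabla u\,A^{-1},SO(3)\big)+Ch^2 .$$
Apply Theorem \ref{FJM} to $u\circ Y_a^{-1}$ on $Y_a(\omega_a^h)$ and change
variables back. This gives $R_a\in SO(3)$ with:
\begin{equation}\label{local}
\int_{\omega_a^h}|\nabla u-R_a\nabla Y_a|^2\dd x\le
C\int_{\omega_a^h}\big(W(\nabla u\,A^{-1})+h^4\big)\dd x .
\end{equation}

{\bf 2.} Let $P_a(x')=R_a\nabla Y_a(x',0)$. On $\omega_a^h$ we have
$\dist(P_aA^{-1},SO(3))\le Ch^2$ and, from the formula for $\nabla Y_a$:
$$R_a\nabla Y_a=P_a(\Id+x_3\Gamma_3)+\cO(h^2),\qquad
\partial_iP_a=P_a\Gamma_i+\cO(h).$$
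Put $F=\nabla u\,(\Id+x_3\Gamma_3)^{-1}$ and
$\eta=h^2+\sum_a\mathbf 1_{\omega_a^h}|F-P_a|$. Summing \eqref{local} over
$a$ gives $\frac1h\int_{\Omega^h}\eta^2\le C(E^h(u)+h^4)$. Now define
$P=\sum_a\varphi_aP_a$, so that $|P|\le C$. Since $\sum_a\varphi_a=1$ and
$\sum_a\partial_i\varphi_a=0$:
$$F-P=\sum_a\varphi_a(F-P_a),\qquad
\partial_iP-P\Gamma_i=\sum_a(\partial_i\varphi_a)(P_a-F)+\cO(h).$$
Hence $|F-P|+h|\partial_iP-P\Gamma_i|\le C\eta$. On $\omega_a^h$ it follows
that $|P-P_a|\le C\eta$, so also $\dist(PA^{-1},SO(3))\le C\eta$. Squaring
and integrating these bounds proves the lemma.
\end{proof}

From here to the end of section \ref{sec_up} we assume \eqref{vanish}. To a
deformation $u^h\in W^{1,2}(\Omega^h,\R^3)$ we associate its rescaling
$y^h(x',s)=u^h(x',hs)$ and the fields:
\begin{equation}\label{Vh}
V^h=\frac1h\int_{-1/2}^{1/2}\big(y^h-y_0-hs\bo\big)\dd s,\qquad
\bS^h=\frac1h\sym\big((\nabla y_0)^t\nabla V^h\big).
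\end{equation}
In the proofs we describe $u^h$ by its displacement $U^h$ from $Y$:
\begin{equation}\label{Uh}
u^h(x',hs)=Y(x',hs)+hU^h(x',s),\qquad
H^h=\Big[\nabla'U^h\,\Big|\,\frac1h\partial_sU^h\Big],
\end{equation}
so that $\nabla u^h(x',hs)=\nabla Y(x',hs)+hH^h(x',s)$. On $\Omega^1$ we also
define, with $\nabla u^h$ evaluated at $(x',hs)$:
$$\bE^h=\frac{(\nabla u^h)^t\nabla u^h-G}{2h^2},\qquad
L^h=\frac1h\sym(Q_0^tH^h)_{2\times2},\qquad
\delta^h=\dist\big(\nabla u^hA^{-1},SO(3)\big).$$

\begin{lemma}\label{lemstrain}
The metric strain has the expansion:
\begin{equation}\label{strain}
\bE^h=\frac1h\sym(Q_0^tH^h)+s\sym(B_0^tH^h)+\frac12(H^h)^tH^h+\frac{s^2}{2}M
+\cO\big(h+h|H^h|\big).
\end{equation}
Further, $V^h=\int_{-1/2}^{1/2}U^h\dd s+\frac h{24}\dzero$ and, in the sense of
distributions:
\begin{equation}\label{ident}
\int_{-1/2}^{1/2}L^h\dd s=\bS^h-\frac1{24}\sym\big((\nabla y_0)^t\nabla\dzero\big),\qquad
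\partial_sL^h=\sym\big((\nabla y_0)^t\nabla'(H^he_3)\big).
\end{equation}
Finally, with $o(1)$ tending to $0$ uniformly as $\delta^h\to0$:
\begin{equation}\label{taylor}
h^{-4}W\big(\nabla u^h(x',hs)A^{-1}\big)=\Big(\frac12+o(1)\Big)\cQ_{3,A}(\bE^h).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{strain}, insert $\nabla u^h=\nabla Y+hH^h$ into $\bE^h$ and use
\eqref{Y} and \eqref{g}. The formula for $V^h$ follows from
$\int_{-1/2}^{1/2}s^2\dd s=\frac1{12}$. Since
$L^h=\frac1h\sym((\nabla y_0)^t\nabla'U^h)$ and $\partial_sU^h=hH^he_3$, we
get \eqref{ident}. For $F$ near $SO(3)$ and $X=\frac12(F^tF-\Id)$, frame
invariance and Taylor's formula give:
$$W(F)=W\big(\sqrt{\Id+2X}\big)=\frac12D^2W(\Id)(X,X)+o(|X|^2).$$
For $F=\nabla u^hA^{-1}$ we have $X=h^2A^{-1}\bE^hA^{-1}$. This yields
\eqref{taylor}, as $\cQ_{3,A}$ is positive definite on symmetric matrices.
\end{proof}

In both bounds, the limit of $\bE^h_{2\times2}$ will be the field:
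\begin{equation}\label{T}
\begin{split}
\bT(V,\bS)&=\bS-\frac1{24}\sym\big((\nabla y_0)^t\nabla\dzero\big)
+\frac12(\nabla V)^t\nabla V+s\,\mathbb B+\frac{s^2}2\cR\\
&=\Big(\bS+\frac12(\nabla V)^t\nabla V+\frac1{24}(\nabla\bo)^t\nabla\bo\Big)
+s\,\mathbb B+\frac12\Big(s^2-\frac1{12}\Big)\cR,
\end{split}
\end{equation}
where $\mathbb B=\sym\big((\nabla y_0)^t\nabla\p+(\nabla V)^t\nabla\bo\big)$.
The polynomials $1$, $s$, $s^2-\frac1{12}$ are orthogonal in
$L^2(-\frac12,\frac12)$, with squared norms $1$, $\frac1{12}$,
$\frac1{180}$. Consequently:
\begin{equation}\label{IT}
\cI_4(V,\bS)=\frac12\int_{\Omega^1}\cQ_{2,A}\big(\bT(V,\bS)\big).
\end{equation}

\section{The lower bound}

\begin{theorem}\label{lower}
Assume \eqref{vanish}, and let $u^h\in W^{1,2}(\Omega^h,\R^3)$ satisfy
$E^h(u^h)\le Ch^4$. There are $\bar R^h\in SO(3)$ and $c^h\in\R^3$ such
that $y^h(x',s)=(\bar R^h)^tu^h(x',hs)-c^h$ and the corresponding fields
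\eqref{Vh} satisfy, along a subsequence:
\begin{itemize}
\item[(i)] $y^h\to y_0$ in $W^{1,2}(\Omega^1,\R^3)$ and
$\frac1h\partial_sy^h\to\bo$ in $L^2(\Omega^1,\R^3)$;
\item[(ii)] $V^h\to V$ in $W^{1,2}(\Omega,\R^3)$, for some $V\in\mathcal V$;
\item[(iii)] $\bS^h\rightharpoonup\bS$ weakly in $L^2(\Omega,\R^{2\times2})$,
for some $\bS\in\mathcal S$;
\item[(iv)] $\liminf_{h\to0}h^{-4}E^h(u^h)\ge\cI_4(V,\bS)$.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf 1.} Pass first to a subsequence along which $h^{-4}E^h(u^h)$ tends to
its lower limit. Take $P^h$ from Lemma \ref{approx} and set
$R^h=P^hQ_0^{-1}$. These matrix fields are uniformly bounded. By
\eqref{parallel} and \eqref{Y}:
$$\partial_iR^h=(\partial_iP^h-P^h\Gamma_i)Q_0^{-1},\qquad
P^h(\Id+x_3\Gamma_3)=R^h\nabla Y+\cO(h^2).$$
Since $Q_0A^{-1}\in SO(3)$, Lemma \ref{approx} gives:
\begin{equation}\label{Rh}
\big\|(\nabla u^h-R^h\nabla Y)(x',hs)\big\|_{L^2(\Omega^1)}
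+\|\dist(R^h,SO(3))\|_{L^2(\Omega)}+h\|\nabla R^h\|_{L^2(\Omega)}\le Ch^2 .
\end{equation}
By the Poincar\'e inequality, $R^h$ is within $Ch$ of its mean in $W^{1,2}$.
The mean is therefore within $Ch$ of some $\bar R^h\in SO(3)$. Replace
$R^h$ by $(\bar R^h)^tR^h$ and $u^h$ by $(\bar R^h)^tu^h-c^h$, with $c^h$
chosen so that $\int_{\Omega^1}U^h=0$. The energy and \eqref{Rh} are
unchanged.

Now $S^h=\frac1h(R^h-\Id)$ is bounded in $W^{1,2}(\Omega)$, and so in
$L^4(\Omega)$. We have:
$$2\sym S^h=\frac1h\big((R^h)^tR^h-\Id\big)-h(S^h)^tS^h,\qquad
H^h=S^h\nabla Y+\frac1h\big(\nabla u^h-R^h\nabla Y\big).$$
As $R^h$ is bounded, $|(R^h)^tR^h-\Id|\le C\dist(R^h,SO(3))$. Hence
\eqref{Rh} implies:
\begin{equation}\label{key}
\|\sym S^h\|_{L^2(\Omega)}+\|H^h-S^hQ_0\|_{L^2(\Omega^1)}\le Ch .
\end{equation}

{\bf 2.} Along a subsequence, $S^h$ converges in $L^2$ to some
$S\in W^{1,2}(\Omega,so(3))$, and then $H^h\to SQ_0$ in $L^2(\Omega^1)$. In
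particular $\partial_sU^h\to0$. By the Poincar\'e inequality, $U^h$
converges in $W^{1,2}(\Omega^1)$ to a field $V=V(x')$, and
$SQ_0=[\nabla V\,|\,\p]$ with $\p=S\bo$. So $V\in W^{2,2}$ and \eqref{p}
holds. This proves (i) and (ii).

By \eqref{key}, $L^h$ is bounded in $L^2(\Omega^1)$, and we may assume that
$L^h\rightharpoonup L$. The first identity in \eqref{ident} gives (iii),
because the subspace $\mathcal S$ contains each $\bS^h$ and is weakly
closed. In the limit, \eqref{ident} prescribes the average and the
$s$-derivative of $L$, so that:
$$L=\bS-\frac1{24}\sym\big((\nabla y_0)^t\nabla\dzero\big)
+s\sym\big((\nabla y_0)^t\nabla\p\big).$$
All other terms in \eqref{strain} converge strongly in $L^1$, since
$H^h\to[\nabla V\,|\,\p]$ in $L^2$. Comparing with \eqref{T}, we obtain:
\begin{equation}\label{weak}
\bE^h_{2\times2}\rightharpoonup\bT(V,\bS)\quad\mbox{weakly in }L^1(\Omega^1).
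\end{equation}

{\bf 3.} Let $\chi^h$ be the indicator function of $\{\delta^h\le h\}$. We
have $\|\delta^h\|_{L^2}\le Ch^2$ by \eqref{W}, and
$|\bE^h|\le Ch^{-2}\big(\delta^h+(\delta^h)^2\big)$. So $\chi^h\bE^h$ is
bounded in $L^2$, while:
$$\int_{\Omega^1}(1-\chi^h)|\bE^h|\le\frac C{h^3}\int_{\Omega^1}(\delta^h)^2\le Ch .$$
With \eqref{weak}, this shows that
$\chi^h\bE^h_{2\times2}\rightharpoonup\bT(V,\bS)$ weakly in $L^2$. By
\eqref{taylor}, the definition of $\cQ_{2,A}$ and weak lower semicontinuity:
$$\liminf_{h\to0}\frac{E^h(u^h)}{h^4}\ge
\liminf_{h\to0}\frac12\int_{\Omega^1}\cQ_{2,A}\big(\chi^h\bE^h_{2\times2}\big)
\ge\frac12\int_{\Omega^1}\cQ_{2,A}\big(\bT(V,\bS)\big).$$
By \eqref{IT}, this is (iv).
\end{proof}

\section{The upper bound}\label{sec_up}

\begin{theorem}\label{upper}
Assume \eqref{vanish}, and let $V\in\mathcal V$ and $\bS\in\mathcal S$. There
are $u^h\in\mathcal C^\infty(\bar\Omega^h,\R^3)$ for which (i), (ii), (iii) of
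Theorem \ref{lower} hold as $h\to0$, with $\bar R^h=\Id$, $c^h=0$ and strong
convergence in (iii), and:
$$\lim_{h\to0}h^{-4}E^h(u^h)=\cI_4(V,\bS).$$
\end{theorem}

\begin{proof}
{\bf 1.} Extend $V$ and $\p$ to fields in $W^{2,2}(\R^2,\R^3)$ and
$W^{1,2}(\R^2,\R^3)$, with no constraint outside $\Omega$. Then
$H=[\nabla V\,|\,\p]\in W^{1,2}(\R^2)\subset L^4(\R^2)$. Let the subscript
$\epsilon$ denote convolution with a standard mollifier $\rho_\epsilon$ at
scale:
$$\epsilon=h^{3/2}.$$
We have $H_\epsilon=[\nabla V_\epsilon\,|\,\p_\epsilon]\to H$ in $W^{1,2}$, and
$\|H_\epsilon-H\|_{L^2}\le C\epsilon$. Since $\sym(Q_0^tH)=0$ in $\Omega$ by
\eqref{p}, it follows that:
\begin{equation}\label{moll1}
\frac1h\big\|\sym(Q_0^tH_\epsilon)\big\|_{L^2(\Omega)}\le Ch^{1/2}.
\end{equation}
Young's inequality, with $\|\rho_\epsilon\|_{L^{4/3}}=C\epsilon^{-1/2}$ and
$\|\rho_\epsilon\|_{L^2}=C\epsilon^{-1}$, gives:
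\begin{equation}\label{moll2}
\|H_\epsilon\|_{L^\infty}+\|\nabla H_\epsilon\|_{L^4}\le Ch^{-3/4},\qquad
\|\nabla H_\epsilon\|_{L^\infty}\le Ch^{-3/2}.
\end{equation}

{\bf 2.} Fix $w\in\mathcal C^\infty(\bar\Omega,\R^3)$ and
$\zeta\in\mathcal C^\infty(\bar\Omega^1,\R^3)$, and put
$\bS_w=\sym((\nabla y_0)^t\nabla w)$. Constants in this step may depend on
$w$ and $\zeta$. Define $u^h$ through \eqref{Uh}, with:
$$U^h(x',s)=V_\epsilon+h\Big(s\p_\epsilon+w-\frac1{24}\dzero\Big)
+h^2\int_0^s\zeta(x',\sigma)\dd\sigma .$$
Then $V^h=V_\epsilon+hw+\cO(h^2)$ in $\mathcal C^1(\bar\Omega)$. So (ii) holds,
and $\bS^h\to\bS_w$ in $L^2$ by \eqref{moll1}. Further:
$$H^h=H_\epsilon+h\Big[s\nabla\p_\epsilon+\nabla w-\frac1{24}\nabla\dzero\,\Big|\,\zeta\Big]+\cO(h^2).$$
By \eqref{moll2}, we have $H^h\to H$ in $L^4(\Omega^1)$ and
$h\|H^h\|_{L^\infty}\le Ch^{1/4}$. Thus $\nabla u^h(x',hs)\to Q_0$ uniformly,
(i) holds, and $\delta^h\to0$ uniformly. By \eqref{moll1}:
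$$\frac1h\sym(Q_0^tH^h)\to
\sym\Big(Q_0^t\Big[s\nabla\p+\nabla w-\frac1{24}\nabla\dzero\,\Big|\,\zeta\Big]\Big)
\quad\mbox{in }L^2(\Omega^1).$$
Hence every term of \eqref{strain} converges strongly in $L^2(\Omega^1)$,
and:
$$\bE^h\to\bE_w+\sym\big((Q_0^t\zeta)\otimes e_3\big),\qquad
(\bE_w)_{2\times2}=\bT(V,\bS_w),$$
for a symmetric field $\bE_w\in L^2(\Omega^1,\R^{3\times3})$ that does not
depend on $\zeta$. Since \eqref{taylor} applies on all of $\Omega^1$:
$$\lim_{h\to0}\frac{E^h(u^h)}{h^4}=J(w,\zeta):=
\frac12\int_{\Omega^1}\cQ_{3,A}\Big(\bE_w+\sym\big((Q_0^t\zeta)\otimes e_3\big)\Big).$$

{\bf 3.} As $z$ ranges over $\R^3$, the matrix $\sym((Q_0^tz)\otimes e_3)$
ranges over all symmetric matrices with zero upper left block. So the
pointwise minimum in $\zeta$ of the last integrand is
$\cQ_{2,A}(\bT(V,\bS_w))$. The minimizer is a linear function of $\bE_w$
with bounded coefficients, so it lies in $L^2(\Omega^1,\R^3)$. By the
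density of smooth fields in $L^2$ and by \eqref{IT}:
$$\inf_{\zeta\ \mathrm{smooth}}J(w,\zeta)=\cI_4(V,\bS_w).$$
The fields $\bS_w$ with smooth $w$ are dense in $\mathcal S$, and
$\cI_4(V,\cdot)$ is continuous in $L^2$. We can therefore choose smooth
$w_N,\zeta_N$ with $\bS_{w_N}\to\bS$ in $L^2$ and
$J(w_N,\zeta_N)\to\cI_4(V,\bS)$. All convergences in step 2 are in norm, so
it suffices to let $N=N(h)\to\infty$ slowly enough.
\end{proof}

\section{The optimality of the scaling}\label{sec_opt}

We now drop the standing assumption \eqref{vanish}.

\begin{theorem}\label{opt}
The following hold for every metric $G=G(x')$.
\begin{itemize}
\item[(i)] If $\liminf_{h\to0}h^{-2}\inf E^h=0$, then \eqref{vanish} holds.
\item[(ii)] If \eqref{vanish} holds, then $\inf E^h\le Ch^4$ for small $h$, and:
$$\lim_{h\to0}\frac{\inf E^h}{h^4}=\min_{\mathcal V\times\mathcal S}\cI_4
\ge\frac1{1440}\int_\Omega\cQ_{2,A}\big([R_{i3j3}]_{i,j=1,2}\big)\dd x'.$$
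\item[(iii)] If $\liminf_{h\to0}h^{-4}\inf E^h=0$, then $G$ is flat. If $G$ is
flat, then $\min E^h=0$ for every $h$.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf 1.} Let $E^h(u^h)=o(h^2)$ along a sequence $h\to0$. The fields $P^h$ of
Lemma \ref{approx} are uniformly bounded, and both
$\partial_iP^h-P^h\Gamma_i$ and $\dist(P^hA^{-1},SO(3))$ tend to $0$ in
$L^2(\Omega)$. So a subsequence converges, weakly in $W^{1,2}$ and strongly
in $L^2$, to a field $P$ with $\partial_iP=P\Gamma_i$ and
$PA^{-1}\in SO(3)$ a.e. Then:
$$0=\partial_1(P\Gamma_2)-\partial_2(P\Gamma_1)=PK_{12}.$$
Since $P$ is invertible, $K_{12}=0$. This proves (i).

\smallskip

{\bf 2.} Under \eqref{vanish}, Theorem \ref{upper} gives
$\limsup h^{-4}\inf E^h\le\inf\cI_4<\infty$. Theorem \ref{lower}, applied to
$u^h$ with $E^h(u^h)\le\inf E^h+h^5$, gives $(V,\bS)\in\mathcal V\times\mathcal S$
with $\cI_4(V,\bS)\le\liminf h^{-4}\inf E^h$. So the limit exists and equals
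$\min\cI_4$. The inequality in (ii) follows from \eqref{I4} and Lemma
\ref{frame}.

\smallskip

{\bf 3.} If $\liminf h^{-4}\inf E^h=0$, then (i) and (ii) show that
$R_{1212}$, $R_{1213}$, $R_{1223}$, $R_{1313}$, $R_{1323}$, $R_{2323}$ vanish
on $\Omega$. These determine the curvature tensor and do not depend on
$x_3$, so $G$ is flat.

If $G$ is flat, then all $K_{lm}$ vanish. As in step 1 of the proof of Lemma
\ref{frame}, the system $\partial_lQ=Q\Gamma_l$, now with $l=1,2,3$, has a
smooth solution on $\bar\Omega\times\R$ with $QA^{-1}\in SO(3)$. By
\eqref{LC} we have $\partial_l(Qe_m)=\partial_m(Qe_l)$. Hence $Q=\nabla u$
for a smooth map $u$, and $E^h(u)=0$ for every $h$.
\end{proof}

\end{document}
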